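\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\val}{\mathit{val}}
\newcommand{\pre}{\operatorname{wp}}
\newcommand{\pspace}{\textsc{pspace}}

\begin{document}

\title{Register Complexity of Additive Regular Functions via Hitting Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An additive cost register automaton (ACRA) computes an integer from a string
by means of updates of the form $u:=v+c$. Alur and Raghothaman proved that the
function of an ACRA requires $k$ registers exactly when $k$ of its live
registers can be driven arbitrarily far apart. We give a short, elementary
proof of this theorem. The states of the reduced machine are the minimal
satisfiable hitting sets of a family of finite sets of equations, and a
textbook induction shows that there are finitely many. The proof needs no
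invariant strengthening, no well-founded ordering of constraints, and no
analysis of cycles. It is effective and bounds the number of states
explicitly. We also derive from the theorem the known pumping characterization
and the \pspace-completeness of register minimization.
\end{abstract}

\section{Introduction}

A commuter uses one card for buses and trains. After each trip, the gate shows
how many trips she has made so far by that mode of transport. Write $a$ for a
bus trip and $b$ for a train trip. A one-state machine $M_1$ models the gate
with two counts $x$, $y$ and a display register $z$, which is the output:
\[
a:\ (x,y,z):=(x+1,\ y,\ x+1),\qquad b:\ (x,y,z):=(x,\ y+1,\ y+1).
\]
The counts can drift arbitrarily far apart and either may be asked for next,
so one register is not enough. On the other hand, $z$ always equals $x$ or
$y$. A machine that remembers which can manage with two registers.

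Alur and Raghothaman \cite{AR13}, from whom this machine is taken, showed that
these two observations are the whole story. Call the registers of an ACRA
\emph{$k$-separable} if $k$ of them, each able to affect the output, can be
made pairwise arbitrarily distant. Their theorem says that the function
computed needs $k$ registers if and only if this happens. One direction is a
pigeonhole argument. The difficulty is in the other: we are told that among
any $k$ registers some two are close, but a finite control has to know
\emph{which} two, and their exact difference.

We resolve this with one definition. For each possible continuation of the
input, the promise that two registers will then be close is a disjunction of
boundedly many equations about the current values. A \emph{certificate} is a
satisfiable set of equations that contains one from each disjunction. Because
the definition quantifies over all continuations, certificates are preserved
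by transitions. Because certificates and disjunctions both have bounded size,
only finitely many certificates are minimal. These are the states of the new
machine.

\subsubsection*{Related work}

ACRAs were introduced in \cite{ADDRY13}. The original proof \cite{AR13} writes
non-separability as a disjunction of difference-bound constraints, and
strengthens it by weakest preconditions until it is inductive. Termination is
proved by applying K\"onig's lemma to trees of ever stronger constraints. We
keep from that proof the lower bound, the use of weakest preconditions, and the
idea of storing offsets in the state. The strengthening procedure and its
termination proof are no longer needed.

Daviaud, Reynier and Talbot \cite{DRT16} extended the characterization to
infinitary groups. Their machine stores pairwise delays between runs and
selects representative runs from which the others can be recovered (see also
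the account in \cite{DJRV17}). To get there from bounded variation, their
counterpart of non-separability, they pass through a generalization of
Choffrut's twinning property \cite{Choffrut77}. Over $\Z$, this route requires
finding cycles in a product of $k$ runs and pumping several of them together,
in addition to building the machine. We also select representatives, but the
product, the cycles and the pumping are all replaced by the count in
Lemma~\ref{lem:hit}.

For the richer model with linear updates over a field, Benalioua, Lhote and
Reynier \cite{BLR24} characterize register complexity through the linear hull
of Bell and Smertnig \cite{BS21}. There, finiteness comes from decomposing a
closed set of a Noetherian topology into irreducible components.
Lemma~\ref{lem:hit} plays that role here. The lemma itself is the standard
bounded search tree argument of parameterized complexity \cite{FG06}. Our
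contribution is its application to register elimination, which we have not
seen elsewhere.

\subsubsection*{Outline of the paper}

Section~\ref{sec:model} fixes notation, and Section~\ref{sec:main} contains the
entire proof of the theorem. Section~\ref{sec:decide} deduces the other results
of \cite{AR13} on register complexity. It follows known arguments, and nothing
in Section~\ref{sec:main} depends on it.

\section{Additive Cost Register Automata}\label{sec:model}

\begin{definition}
An ACRA $M=(Q,\Sigma,V,\delta,\mu,q_0,F,\nu)$ has finite sets $Q$ of states,
$\Sigma$ of letters and $V$ of registers, a start state $q_0$, a non-empty set
$F\subseteq Q$ of accepting states, and maps
\[
\delta:Q\times\Sigma\to Q,\qquad \mu:Q\times\Sigma\times V\to V\times\Z,
\qquad \nu:F\to V\times\Z .
\]
All registers start at $0$. On reading $a$ in state $q$, the machine moves to
$\delta(q,a)$ and simultaneously performs $u:=v+c$ for every $u\in V$, where
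$\mu(q,a,u)=(v,c)$. If the input ends in $q\in F$ and $\nu(q)=(v,c)$, the output
is the value of $v+c$. If it ends outside $F$, the output is undefined.
\end{definition}

As in \cite{AR13}, all states are assumed reachable. We write $n=|V|$, and
$\val(v,\sigma)$ for the value of $v$ after the input $\sigma$. The maps
$\delta$ and $\mu$ extend to strings by composition: $\mu(q,\sigma,u)=(v,c)$
says that reading $\sigma$ from $q$ has the effect $u:=v+c$.

If $\delta(q,w)\in F$, then the output after reading $w$ from $q$ is the value
that some register $v$ had in $q$, plus a constant. Both $v$ and the constant
are determined by $q$ and $w$ through $\nu$ and $\mu$. We say that $w$
\emph{extracts} $v$ from $q$, and call $v$ \emph{live} in $q$ if some string
extracts it. The output register of an accepting state is live there. If $u$ is
live in $\delta(q,a)$ and $\mu(q,a,u)=(v,c)$, then $v$ is live in $q$. All live
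registers are found by propagating these two rules.

\section{Separability Determines the Register Complexity}\label{sec:main}

The \emph{register complexity} of a function is the least number of registers
in an ACRA that computes it.

\begin{definition}
The registers of $M$ are \emph{$k$-separable} if there are a state $q$ and a
set $U$ of $k$ registers live in $q$ with the following property. For every
$C$, some string $\sigma$ satisfies $\delta(q_0,\sigma)=q$ and
$|\val(u,\sigma)-\val(v,\sigma)|\ge C$ for all distinct $u,v\in U$.
\end{definition}

\begin{theorem}[Alur and Raghothaman]\label{thm:main}
Let $M$ be an ACRA computing $f$. Then $f$ has register complexity at least $k$
if and only if the registers of $M$ are $k$-separable.
\end{theorem}

For $k\le1$ both sides hold, since some accepting state is reachable and has a
live register. From now on $k\ge2$. We take the two directions in turn.

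\subsection{$k$-separability forces $k$ registers}

\begin{lemma}\label{lem:lower}
Let $w_1,\dots,w_k$ be strings. Suppose that for every $C$ there is a $\sigma$
such that $f(\sigma w_1),\dots,f(\sigma w_k)$ are defined and pairwise at least
$C$ apart. Then every ACRA computing $f$ has at least $k$ registers.
\end{lemma}

\begin{proof}
Fix such an ACRA. Whenever some $w_i$ extracts a register from one of its
states, a constant is added. Let $D$ bound the absolute values of these
finitely many constants, and take $\sigma$ for $C=2D+1$. From the state reached
on $\sigma$, the $w_i$ must extract $k$ different registers, as otherwise two
of the outputs would be within $2D$ of each other. \qed
\end{proof}

If $q$ and $U$ show that the registers of $M$ are $k$-separable, the lemma
applies to strings $w_1,\dots,w_k$ that extract the members of $U$ from $q$.
This proves one direction of Theorem~\ref{thm:main}.

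\subsection{Without $k$-separability, $k-1$ registers suffice}

\subsubsection{Intuition}

An equation $u-v=c$ kept in the finite control makes one of $u$, $v$ redundant.
We cannot keep every true equation, even among those with small $c$: no finite
automaton can tell when $x-y=0$ holds in $M_1$. So we keep just enough
equations to guarantee that, whatever input follows, we can still name a close
pair among any $k$ live registers.

\subsubsection{Equations, clauses and certificates}

An \emph{equation} is a triple $(u,v,c)\in V\times V\times\Z$, written $u-v=c$.
We allow $u=v$, and treat different triples as different equations. If
$\mu(q,\sigma,u)=(u',c_u)$ and $\mu(q,\sigma,v)=(v',c_v)$, the \emph{weakest
precondition} $\pre_{q,\sigma}(u-v=c)$ is the equation $u'-v'=c-c_u+c_v$. Thus
$e$ holds after reading $\sigma$ from $q$ if and only if $\pre_{q,\sigma}(e)$
held before. Also, $\pre_{q,\epsilon}$ is the identity, and
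\begin{equation}\label{eq:comp}
\pre_{q,a\sigma}=\pre_{q,a}\circ\pre_{\delta(q,a),\sigma}.
\end{equation}

Assume that the registers of $M$ are not $k$-separable, and fix an order on
$V$. There are finitely many pairs $(q,U)$, so a single integer $C\ge1$ serves
for all of them: whenever $U$ is a set of $k$ registers live in
$\delta(q_0,\sigma)$, the valuation after $\sigma$ satisfies some equation in
\[
E(U)=\{\,u-v=c \;\mid\; u,v\in U,\ u\text{ precedes }v,\ |c|<C\,\}.
\]
This set has at most $s=k^2C$ elements.

\begin{definition}
The \emph{clauses} of a state $q$ are the sets $\pre_{q,\sigma}(E(U))$, where
$\sigma$ is any string and $U$ is any set of $k$ registers live in
$\delta(q,\sigma)$. A \emph{certificate} for $q$ is a set of equations that is
satisfied by some valuation and intersects every clause of $q$.
\end{definition}

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item The set $Z=\{u-v=0\mid u,v\in V\}$ is a certificate for $q_0$.
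\item If $S$ is a certificate for $q$, then
$S^a=\{e\mid \pre_{q,a}(e)\in S\}$ is a certificate for $\delta(q,a)$. Reading
$a$ in $q$ takes valuations satisfying $S$ to valuations satisfying $S^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $Z$ consists of all equations true in the initial valuation. Take a
clause $\pre_{q_0,\sigma}(E(U))$. Some $e\in E(U)$ holds after $\sigma$, so
$\pre_{q_0,\sigma}(e)$ holds initially and belongs to $Z$.

(2) The claim about valuations is the defining property of $\pre$, and it shows
that $S^a$ is satisfiable. If $K$ is a clause of $\delta(q,a)$, then
$\pre_{q,a}(K)$ is a clause of $q$ by \eqref{eq:comp}. Hence
$\pre_{q,a}(e)\in S$ for some $e\in K$, and this $e$ lies in $S^a$. \qed
\end{proof}

\subsubsection{Minimal certificates are few}

A \emph{hitting set} of a family of sets is a set that intersects every member.
Minimality always refers to inclusion.

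\begin{lemma}\label{lem:hit}
Let $s\ge1$, and let $\mathcal F$ be a possibly infinite family of sets, each of
size at most $s$. Then $\mathcal F$ has at most $s^m$ minimal hitting sets of
size at most $m$.
\end{lemma}

\begin{proof}
Use induction on $m$. If $m=0$ or $\mathcal F$ is empty, the only candidate is
$\emptyset$. Otherwise fix $K\in\mathcal F$. A minimal hitting set $H$ contains
some $e\in K$, and $H\setminus\{e\}$ is then a minimal hitting set of
$\{K'\in\mathcal F\mid e\notin K'\}$. There are at most $s$ choices for $e$,
and for each of them at most $s^{m-1}$ choices for $H\setminus\{e\}$. \qed
\end{proof}

A satisfiable set contains at most one equation for each ordered pair of
registers. So a certificate has at most $n^2$ elements, and in particular
contains a minimal certificate. Subsets of satisfiable sets are satisfiable, so
a minimal certificate for $q$ is a minimal hitting set of the clauses of $q$.
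By Lemma~\ref{lem:hit}, \emph{each state has at most $s^{n^2}$ minimal
certificates}.

\subsubsection{Assembling the reduced machine}

\begin{lemma}\label{lem:upper}
If the registers of $M$ are not $k$-separable, then $f$ is computed by an ACRA
$M'$ with $k-1$ registers and at most $|Q|(k^2C)^{n^2}$ states.
\end{lemma}

\begin{proof}
The states of $M'$ are the pairs $(q,S)$ with $S$ a minimal certificate for
$q$. For each pair, choose a maximal set $B(q,S)$ of registers live in $q$ such
that no equation of $S$ relates two distinct members. If $B(q,S)$ had a subset
$U$ of size $k$, then $S$ would miss the clause $E(U)$. Hence $|B(q,S)|\le k-1$,
and in state $(q,S)$ we can let distinct registers of $M'$ stand for the
members of $B(q,S)$.

By maximality, every register $v$ live in $q$ either lies in $B(q,S)$ or is
related to one of its members by an equation of $S$. So we can fix an
expression $[v]_{q,S}=b+d$, with $b\in B(q,S)$ and $d\in\Z$, that equals $v$ in
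every valuation satisfying $S$. Now define $M'$.
\begin{enumerate}
\item It starts in $(q_0,S_0)$, for a minimal certificate $S_0\subseteq Z$.
\item On $a$, it moves from $(q,S)$ to $(q',S')$, where $q'=\delta(q,a)$ and
$S'\subseteq S^a$ is a minimal certificate for $q'$. For each $u\in B(q',S')$
with $\mu(q,a,u)=(v,c)$, the register that will stand for $u$ receives
$[v]_{q,S}+c$. This is defined because $v$ is live in $q$. Any remaining
registers are unchanged.
\item The state $(q,S)$ is accepting if $q\in F$. Its output is $[v]_{q,S}+c$,
where $\nu(q)=(v,c)$.
\end{enumerate}
Lemma~\ref{lem:step} provides $S_0$ and $S'$. By that lemma and induction on
the input, whenever $M$ is in state $q$, the machine $M'$ is in a state $(q,S)$
such that the valuation of $M$ satisfies $S$, and the registers standing for
$B(q,S)$ hold the same values as in $M$. The two machines therefore give the
same output. \qed
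\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The reduction is effective, even if $C$ is not known. The simulation works for
any finite set $P$ of pairs $(q,S)$, with each $S$ finite, such that:
\begin{enumerate}
\item[(i)] some $(q_0,S)\in P$ has $S\subseteq Z$;
\item[(ii)] for all $(q,S)\in P$ and $a\in\Sigma$, some $(\delta(q,a),S')\in P$
has $\pre_{q,a}(S')\subseteq S$;
\item[(iii)] for all $(q,S)\in P$, any $k$ registers live in $q$ include two
distinct ones related by an equation of $S$.
\end{enumerate}
These conditions are decidable, and we have shown that such a $P$ exists. It
can therefore be found by enumeration.
\end{remark}

\begin{example}
For $M_1$ take $k=3$ and $C=1$. The empty string gives the clause
$E(V)=\{x-y=0,\ x-z=0,\ y-z=0\}$. Strings ending in $a$ and in $b$ give,
respectively, the clauses
\[
\{x-y=t,\ y-x=-t,\ x-x=0\}\quad\text{and}\quad\{x-y=t,\ y-y=0\}
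\qquad(t\in\Z).
\]
A certificate is finite, so it must contain $x-x=0$ and $y-y=0$. There are thus
three minimal certificates, each adding one member of $E(V)$ to these two
equations. Since $\pre_{q_0,a}(x-z=0)$ is $x-x=0$, the letter $a$ can always
lead to the certificate with $x-z=0$. Likewise $b$ can lead to the one with
$y-z=0$. This is the two-register machine described in the introduction.
\end{example}

\section{Deciding the Register Complexity}\label{sec:decide}

We now recover the pumping characterization and the complexity bounds of
\cite{AR13}. This is the only part of the paper where cycles appear. We follow
$k$ registers at once, in the manner of the twinning property of \cite{DRT16},
and claim no novelty for the method.

\subsection{A pumping characterization}

Let $G$ be the graph on the $N=|Q|n^k$ vertices
$(q,v_1,\dots,v_k)\in Q\times V^k$. It has an edge with label $a$ and weight
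$(c_1,\dots,c_k)$ from $(q,u_1,\dots,u_k)$ to $(\delta(q,a),v_1,\dots,v_k)$
whenever $\mu(q,a,v_i)=(u_i,c_i)$ for all $i$. Paths may repeat vertices. A
path is \emph{initial} if its first vertex has state $q_0$. For any $\sigma$
and $v_1,\dots,v_k$, tracing the updates backwards gives a unique initial path
labelled $\sigma$ that ends in $(\delta(q_0,\sigma),v_1,\dots,v_k)$. Its total
weight is $(\val(v_i,\sigma))_{i\le k}$.

The \emph{$(i,j)$-gap} of a path is its $i$th total weight minus its $j$th. Let
$c_0$ be the largest absolute value of a constant in $\mu$. A \emph{witness} is
an initial path that ends in a vertex $(q,v_1,\dots,v_k)$ with every $v_i$ live
in $q$, and that has, for each $i<j$, a prefix whose $(i,j)$-gap exceeds
$2c_0N$ in absolute value.

\begin{theorem}\label{thm:pump}
The following are equivalent.
\begin{enumerate}
\item The register complexity of $f$ is at least $k$.
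\item The graph $G$ contains a witness.
\item There are strings $\sigma_0,\dots,\sigma_m$, $\tau_1,\dots,\tau_m$,
$w_1,\dots,w_k$, distinct vectors $\mathbf c_1,\dots,\mathbf c_k\in\Z^m$ and
integers $d_1,\dots,d_k$ such that, for all $i$ and all $\mathbf x\in\N^m$,
\[
f(\sigma_0\tau_1^{x_1}\sigma_1\cdots\tau_m^{x_m}\sigma_m w_i)
=\mathbf c_i\cdot\mathbf x+d_i .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. By Theorem~\ref{thm:main}, some input puts $k$ live
registers pairwise more than $2c_0N$ apart. The corresponding path is a witness.

$(2)\Rightarrow(3)$. Fix $i<j$, and delete cycles from the prefix for this pair
until a simple path remains. The $(i,j)$-gap of that path is at most $2c_0N$ in
absolute value, so some deleted cycle has a non-zero $(i,j)$-gap. Choose one
such cycle for each pair, and attach it at a position where the witness visits
its base vertex. Let $\tau_1,\dots,\tau_m$ be the labels of the cycles in order
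of position. These positions cut the label of the witness into
$\sigma_0,\dots,\sigma_m$. Let $w_i$ extract $v_i$ at the last vertex.
Traversing the $l$th cycle $x_l$ times gives the stated formula, where the
$l$th entry of $\mathbf c_i$ is the $i$th weight of that cycle. The vectors
$\mathbf c_i$ and $\mathbf c_j$ differ at the cycle chosen for $i<j$.

$(3)\Rightarrow(1)$. Put $\mathbf x=(t,t^2,\dots,t^m)$. Any two of the $k$
outputs differ by a non-constant polynomial in $t$. Let $t\to\infty$ and apply
Lemma~\ref{lem:lower}. \qed
\end{proof}

When there is no witness, $C=2c_0N+1$ is a valid choice in
Lemma~\ref{lem:upper}. The number of states of $M'$ is then at most singly
exponential in the size of $M$.

\subsection{The problem is \pspace-complete}

\begin{theorem}
Given $M$ and $k$, it is \pspace-complete to decide whether the function of $M$
has register complexity at least $k$.
\end{theorem}

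\begin{proof}
For membership we may assume $2\le k\le n$. Guess a witness edge by edge,
storing the current vertex and each gap. Once a gap exceeds $2c_0N$ in absolute
value, replace it by a flag. This takes polynomial space, even with constants
in binary, and non-deterministic polynomial space equals \pspace{}
\cite{Savitch70}.

For hardness we use the reduction of \cite{AR13}. Deciding whether given DFAs
$A_1,\dots,A_h$ accept a common string is \pspace-hard \cite{Kozen77}. Take a
register $v_r$ for each state $r$ of each DFA, and two more registers $u$, $z$.
Let $W$ consist of $u$, $z$ and the registers of the $h$ start states. Add new
letters $\$$ and $\#$, and one for each member of $W$. The ACRA passes through
three states, advancing on $\#$.
\begin{enumerate}
\item In the first, $\$$ adds $i$ to $v_r$ for every $i$ and every accepting
state $r$ of $A_i$.
\item In the second, a letter $a$ of the DFAs performs $v_r:=v_{r'}$ for all
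$r$, where $r'$ is the $a$-successor of $r$.
\item In the third, $\$$ increments $u$, and the letter for $v\in W$ leads to
an accepting state that outputs $v$.
\end{enumerate}
All other transitions lead to a rejecting sink, and registers not mentioned are
unchanged. After $\$^x\#\sigma\#$, the register of the start state of $A_i$
holds $ix$ if $A_i$ accepts the reversal of $\sigma$, and $0$ otherwise.

In the first two states the registers hold at most $h+1$ different values, and
beyond the third at most one register is live. So only the third state can give
$(h+2)$-separability, and its live registers are exactly $W$. If the DFAs have
no common string, some other member of $W$ always equals $z$ there. If they all
accept the reversal of $\sigma$, the input $\$^x\#\sigma\#\$^{(h+1)x}$ gives $W$
the values $0,x,\dots,(h+1)x$. By Theorem~\ref{thm:main}, the register
complexity is at least $h+2$ exactly when a common string exists. \qed
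\end{proof}

\section{Conclusion}

The hard direction of the separability theorem rests on two facts. Certificates
are preserved by transitions, and a family of sets of bounded size has finitely
many minimal hitting sets of bounded size. The only property of the updates
used for these facts is that the weakest precondition of an equation is again
an equation. It would be interesting to find other register models, perhaps
with string concatenation, where a similar count is possible. Some restriction
is necessary: once updates may also take minima, register minimization is
undecidable \cite{AAS26}.

\end{document}
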